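\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title{A short proof of Sidorenko's inequality for\\ strongly tree-decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ has Sidorenko's property if its homomorphism density in every graph $G$ is at least the edge density of $G$ raised to the power $|E(H)|$. Conlon, Kim, Lee, and Lee established this property for strongly tree-decomposable graphs by building a random homomorphism of large entropy. We give an elementary proof that uses neither entropy nor conditionally independent couplings. We fold $H$ onto a tree, write the reciprocal of the number of homomorphisms as a telescoping product, and apply the AM--GM inequality once. We also record short proofs of their results on subdivisions and on Cartesian products with even cycles.
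\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $H$ to a graph $G$ is a map $V(H)\to V(G)$ that sends edges to edges, and we write $\Hom(H,G)$ for the set of these maps. We say that $H$ has \emph{Sidorenko's property} if every graph $G$ satisfies
\begin{equation}\label{eq:sido}
|\Hom(H,G)|\ \ge\ |V(G)|^{|V(H)|}\left(\frac{2|E(G)|}{|V(G)|^2}\right)^{|E(H)|}.
\end{equation}
Sidorenko~\cite{Sid} and, in another form, Erd\H{o}s and Simonovits~\cite{Sim} conjectured that all bipartite graphs have this property. A counterexample with $35$ vertices was recently announced~\cite{OpenAI}, but \eqref{eq:sido} is known for many families of graphs~\cite{CFS,Hat,KLL,LS,Sz}. This paper concerns a family introduced by Conlon, Kim, Lee, and Lee~\cite{CKLL}, which includes the reflection trees of~\cite{LS} and the tree-arrangeable graphs of~\cite{KLL}.

Let $\ff$ be a family of subsets of $V(H)$, called \emph{bags}, and let $\TT$ be a tree with vertex set $\ff$. The pair $(\ff,\TT)$ is a \emph{tree decomposition} of $H$ if
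\begin{enumerate}
\item every vertex of $H$ lies in a bag,
\item every edge of $H$ lies in a bag, and
\item a vertex that lies in two bags lies in every bag on the path between them in $\TT$.
\end{enumerate}
The decomposition is \emph{strong} if, in addition,
\begin{enumerate}
\setcounter{enumi}{3}
\item the bags induce pairwise edge-disjoint trees $H[X]$, and
\item whenever $XY\in E(\TT)$, the smallest subtrees of $H[X]$ and of $H[Y]$ that contain $X\cap Y$ are isomorphic by a map fixing each vertex of $X\cap Y$.
\end{enumerate}
Graphs with such a decomposition are called \emph{strongly tree-decomposable}. Our aim is to give a simpler proof of the main theorem of~\cite{CKLL}.

\begin{thm}\label{thm:main}
Every strongly tree-decomposable graph has Sidorenko's property.
\end{thm}

The proof in~\cite{CKLL} embeds the bags one at a time by conditioned branching random walks, shows that the outcome depends on neither the order nor the root, and estimates its entropy. The shortest earlier proofs that we know of organize this construction as a sequence of conditionally independent couplings, using either Szegedy's Proposition~3.1 in~\cite{Sz} or Lee's theorem on Markov trees~\cite{Lee,CKLL2}. They still build a distribution that is well spread over $\Hom(H,G)$, follow its marginals from one coupling to the next, and rely on the chain rule and the basic inequalities for entropy. Coregliano and Razborov~\cite{CR} take another route, which begins with a reduction to biregular hosts through the tensor power trick.

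We need none of these tools. For \emph{every} homomorphism $h$, the number $1/|\Hom(H,G)|$ is a product of factors, each depending only on the restriction of $h$ to one bag. We are therefore free to evaluate this product at the most convenient homomorphisms, and we choose those that factor through a single tree. They are usually a tiny part of $\Hom(H,G)$, but this does no harm, since no factor sees more than one bag. One application of the AM--GM inequality then gives \eqref{eq:sido}. The whole argument is in Section~\ref{sec:std}.

The ingredients have precedents. The distribution on homomorphisms from a tree is the one used in~\cite{LS,CKLL}. The product formula is the standard factorization of a Markov random field along a tree decomposition (see~\cite{Lau}), applied to the uniform distribution on $\Hom(H,G)$. The closest earlier ideas are those of Li and Szegedy~\cite{LS}, who average logarithms of extension counts over a random copy of a tree, and of Kopparty and Rossman~\cite{KR}, who use a homomorphism between two graphs to transfer a distribution from one to the other. Our last step imitates the folklore proof of \eqref{eq:sido} for the path with three edges, which applies H\"older's inequality to $\deg(x)\deg(y)$, $1/\deg(x)$, and $1/\deg(y)$ for a random edge $xy$. Our contribution is to see that the product formula, evaluated at a folded homomorphism, can take the place of the couplings and the entropy calculation. We do not attempt to recover the more general theorems of~\cite{CKLL2,CR,Sz}.

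Two further families are treated in the introduction of~\cite{CKLL}, and we include short proofs for them in Sections~\ref{sec:sub} and~\ref{sec:cart}. These proofs are independent of Section~\ref{sec:std} and use standard methods. The \emph{subdivision} of a graph is obtained by placing one new vertex on each edge.

\begin{thm}\label{thm:sub}
The subdivision of $H$ has Sidorenko's property if (i) $H$ is a complete graph or (ii) $H$ itself has Sidorenko's property.
\end{thm}

The \emph{Cartesian product} $H\sq K$ has vertex set $V(H)\times V(K)$, with two pairs joined when they are equal in one coordinate and adjacent in the other.

\begin{thm}\label{thm:cart}
If $H$ has Sidorenko's property, then so does $H\sq C_{2k}$ for every $k\ge2$.
\end{thm}

Throughout, graphs are finite and simple. We write $n=|V(G)|$, $D=2|E(G)|$, and $p=D/n^2$, and we let $d(x)$ be the degree of $x$ in $G$. We assume that $D>0$, as \eqref{eq:sido} is trivial otherwise.

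\section{Strongly tree-decomposable graphs}\label{sec:std}

We will use the AM--GM inequality in the following form.

\begin{lem}\label{lem:amgm}
If $Z_1,\dots,Z_m$ are positive random variables on a finite probability space and their product is a constant $c$, then $c\le\prod_i\EE Z_i$.
\end{lem}

\begin{proof}
We have $\big(c/\prod_i\EE Z_i\big)^{1/m}\le\frac1m\sum_i Z_i/\EE Z_i$, and the right-hand side has mean $1$.
\end{proof}

\subsection{Trees}

For a tree $T$ and $g\in\Hom(T,G)$, put
\begin{equation}\label{eq:walk}
\mu_T(g)=\frac1D\prod_{v\in V(T)}d(g(v))^{1-\deg_T(v)}.
\end{equation}
In particular, if $T$ is a single vertex, then $\mu_T$ gives each $x\in V(G)$ probability $d(x)/D$.

\begin{lem}\label{lem:walk}
The function $\mu_T$ is a probability distribution on $\Hom(T,G)$, and its marginal on any subtree $T'$ is $\mu_{T'}$.
\end{lem}

\begin{proof}
If $u$ is a leaf with neighbor $v$, then $\mu_T(g)=\mu_{T-u}(g|_{T-u})/d(g(v))$, so summing over the $d(g(v))$ choices for $g(u)$ gives $\mu_{T-u}$. Any subtree, including a single vertex, can be reached by deleting leaves.
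\end{proof}

\subsection{Counting extensions of a partial embedding}

Let $(\ff,\TT)$ be any tree decomposition of $H$, and root $\TT$ at a bag $R$. Write $C_X$ for the set of children of a bag $X$ and $S_X$ for the intersection of $X$ with its parent, with $S_R=\emptyset$. By property~3, the sets $X\setminus S_X$ partition $V(H)$.

\begin{lem}\label{lem:product}
There are functions $r_X:\Hom(H[X],G)\to[0,\infty)$, for $X\in\ff$, such that
\[
\sum_g r_X(g)\le n^{|S_X|}
\qquad\text{and}\qquad
\prod_{X\in\ff}r_X(h|_X)=\frac1{|\Hom(H,G)|}\quad\text{for every }h\in\Hom(H,G).
\]
\end{lem}

\begin{proof}
For $s:S_X\to V(G)$, let $N_X(s)$ count the extensions of $s$ to the union of $X$ and its descendants that are homomorphisms on each of these bags. By property~3, the branch starting at a child $Y$ of $X$ meets $X$ and the branches at the other children only within $S_Y$. Hence, once $X$ is embedded, the branches can be embedded independently:
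\[
N_X(s)=\sum_{\substack{g\in\Hom(H[X],G)\\ g|_{S_X}=s}}\ \prod_{Y\in C_X}N_Y(g|_{S_Y}).
\]
Define
\[
r_X(g)=\frac{\prod_{Y\in C_X}N_Y(g|_{S_Y})}{N_X(g|_{S_X})},
\]
with $0/0=0$. For each of the $n^{|S_X|}$ maps $s$, the sum of $r_X(g)$ over all $g$ extending $s$ is at most $1$. If $h\in\Hom(H,G)$, then every $N_X(h|_{S_X})$ is positive, since it counts a restriction of $h$. The product of the $r_X(h|_X)$ therefore telescopes to $1/N_R(\emptyset)=1/|\Hom(H,G)|$.
\end{proof}

\subsection{Folding strongly tree-decomposable graphs}

Now let $(\ff,\TT)$ be strong. We may assume that adjacent bags intersect, since otherwise $H$ is a disjoint union of two strongly tree-decomposable graphs and both sides of \eqref{eq:sido} are multiplicative over such unions. A bag $\{v\}$ is then contained in all its neighbors. Contracting it into one of them keeps the decomposition strong, because newly adjacent bags meet only in $v$. As the case $H=K_1$ is trivial, we may thus also assume that every bag has at least two vertices.

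\begin{lem}\label{lem:fold}
There are a tree $T$ and a homomorphism $\varphi:H\to T$ that is injective on every bag.
\end{lem}

\begin{proof}
Take disjoint copies of the trees $H[X]$. Working down from the root, glue each one to the copy of its parent along the isomorphic subtrees given by property~5. Each step glues a tree to a tree along a common non-empty subtree, so the result is a tree $T$ in which every $H[X]$ is embedded. The isomorphisms fix the shared vertices, so, by property~3, all copies of a vertex $v$ become a single vertex $\varphi(v)$. By property~2, $\varphi$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $w\in\Hom(T,G)$ according to $\mu_T$ and let $h=w\circ\varphi\in\Hom(H,G)$. Since $\varphi$ maps $H[X]$ isomorphically onto a subtree of $T$, Lemma~\ref{lem:walk} shows that $h|_X$ has distribution $\mu_{H[X]}$ and that $h(v)=x$ with probability $d(x)/D$. Hence, with $r_X$ as in Lemma~\ref{lem:product},
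\[
\EE\,\frac{r_X(h|_X)}{\mu_{H[X]}(h|_X)}=\sum_g r_X(g)\le n^{|S_X|}
\qquad\text{and}\qquad
\EE\,\frac1{d(h(v))}\le\frac nD.
\]
For each bag $X$, take the first of these random variables once and, for every $v\in X$, take the second $\deg_{H[X]}(v)-1\ge0$ times. This gives $|X|-2$ variables of the second kind and, by \eqref{eq:walk}, the variables taken for $X$ multiply to $D\,r_X(h|_X)$. By Lemma~\ref{lem:product}, the product over all bags is the constant $D^{|\ff|}/|\Hom(H,G)|$. Lemma~\ref{lem:amgm} now gives
\[
\frac{D^{|\ff|}}{|\Hom(H,G)|}\le\prod_{X\in\ff}n^{|S_X|}\Big(\frac nD\Big)^{|X|-2},
\]
which rearranges to
\[
|\Hom(H,G)|\ge\prod_{X\in\ff}n^{|X|-|S_X|}\,p^{|X|-1}=n^{|V(H)|}p^{|E(H)|}.
\]
The last equality holds because the sets $X\setminus S_X$ partition $V(H)$ and the trees $H[X]$ partition $E(H)$.
\end{proof}

\section{Subdivisions}\label{sec:sub}

Let $c(x,y)$ be the number of common neighbors of $x$ and $y$ in $G$, so that $c(x,x)=d(x)$. If $H$ has $k$ vertices and $e$ edges, then Sidorenko's property for its subdivision states that
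\begin{equation}\label{eq:sub}
\sum_{x_1,\dots,x_k\in V(G)}\ \prod_{ij\in E(H)}c(x_i,x_j)\ \ge\ n^{k+e}p^{2e}.
\end{equation}
As in~\cite{CKLL}, we regard $c$ as a weighted graph. Part (i) uses the usual induction for counting cliques in locally dense graphs (see~\cite{Lee}). Related arguments, which first reduce to regular hosts, appear in~\cite{CLM}. We avoid that reduction by dividing by the degrees.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
(i) We may assume that $k\ge2$. On the set $U$ of non-isolated vertices of $G$, define $K(x,y)=n\,c(x,y)/(d(x)d(y))$. For $f:U\to[0,\infty)$, the Cauchy--Schwarz inequality gives
\[
\sum_{x,y\in U}K(x,y)f(x)f(y)=n\sum_{z\in V(G)}\Big(\sum_{x\sim z}\frac{f(x)}{d(x)}\Big)^2\ge\Big(\sum_x f(x)\Big)^2.
\]
We claim that, for every such $f$ and every $\ell\ge1$,
\[
\sum_{x_1,\dots,x_\ell\in U}\ \prod_i f(x_i)\prod_{i<j}K(x_i,x_j)\ \ge\ \Big(\sum_x f(x)\Big)^\ell.
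\]
This is clear if $\ell=1$ or $f=0$. Otherwise, scale $f$ to have sum $1$. For each value $x$ of $x_1$, apply the claim for $\ell-1$ to the function $y\mapsto K(x,y)f(y)$. By convexity, the left-hand side is at least
\[
\sum_x f(x)\Big(\sum_y K(x,y)f(y)\Big)^{\ell-1}\ge\Big(\sum_{x,y}K(x,y)f(x)f(y)\Big)^{\ell-1}\ge1,
\]
which proves the claim. Now take $\ell=k$ and $f(x)=d(x)^{k-1}$, so that $\sum_x f(x)\ge n(pn)^{k-1}$. Since $2e=k(k-1)$, the sum in \eqref{eq:sub} is at least $n^{-e}\cdot n^k(pn)^{2e}$, as required.

(ii) Form a random graph on $V(G)\times\{1,\dots,m\}$ by joining distinct vertices $(x,i)$ and $(y,j)$ independently with probability $c(x,y)/n$. As $m\to\infty$, almost all maps from $V(H)$ to this graph are injective. Its expected homomorphism density of $H$ therefore tends to the sum in \eqref{eq:sub} divided by $n^{k+e}$. Similarly, its expected edge density tends to $\sum_z d(z)^2/n^3\ge p^2$. Apply \eqref{eq:sido} to the random graph, take expectations, and use the convexity of $t\mapsto t^e$. In the limit, this gives \eqref{eq:sub}.
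\end{proof}

\section{Cartesian products with even cycles}\label{sec:cart}

Following~\cite{KLL}, let $\psi_K(G)$ be the graph on $\Hom(K,G)$ in which $g$ and $g'$ are joined if $g(u)g'(u)\in E(G)$ for all $u\in V(K)$. Restricting a map on $H\sq K$ to the copies of $K$ shows that
\[
|\Hom(H\sq K,G)|=|\Hom(H,\psi_K(G))|.
\]
If $G$ has eigenvalues $\lambda_i$, then $|\Hom(C_{2k},G)|=\sum_i\lambda_i^{2k}$. This is at least the $2k$th power of the average degree of $G$, since the largest eigenvalue is at least the average degree. The proof below is that of~\cite{CKLL}, except that a sharper eigenvalue estimate removes the need to bound the maximum degree.

\begin{proof}[Proof of Theorem~\ref{thm:cart}]
Let $a$, $b$, and $q$ be the numbers of homomorphisms to $G$ from $C_{2k}$, $C_{2k}\sq K_2$, and $C_4=K_2\sq K_2$, respectively. Then
\[
a\ge(pn)^{2k},\qquad q\ge(pn)^4=p^2D^2,\qquad a^2=\Big(\sum_i\lambda_i^{2k}\Big)^2\le\Big(\sum_i\lambda_i^4\Big)^k=q^k.
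\]
The graph $\psi_{K_2}(G)$ has $D$ vertices and $q/2$ edges, so $b=|\Hom(C_{2k},\psi_{K_2}(G))|\ge(q/D)^{2k}$. It follows that $b/a^2\ge(q/D^2)^k\ge p^{2k}$. The graph $\psi_{C_{2k}}(G)$ has $a$ vertices and $b/2$ edges, so Sidorenko's property for $H$ gives
\[
|\Hom(H\sq C_{2k},G)|\ge a^{|V(H)|}\Big(\frac b{a^2}\Big)^{|E(H)|}\ge n^{2k|V(H)|}\,p^{2k(|V(H)|+|E(H)|)}.
\]
The two exponents are the numbers of vertices and edges of $H\sq C_{2k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM} H. Chen, Y. Lin, and J. Ma, Kohayakawa--Nagle--R\"odl--Schacht conjecture for subdivisions, arXiv:2407.10861.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} 20 (2010), 1354--1366.

\bibitem{CKLL} D. Conlon, J. H. Kim, C. Lee, and J. Lee, Some advances on Sidorenko's conjecture, \emph{J. London Math. Soc.} 98 (2018), 593--608; arXiv:1510.06533.

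\bibitem{CKLL2} D. Conlon, J. H. Kim, C. Lee, and J. Lee, Sidorenko's conjecture for higher tree decompositions, arXiv:1805.02238.

\bibitem{CR} L. N. Coregliano and A. A. Razborov, Biregularity in Sidorenko's conjecture, arXiv:2108.06599.

\bibitem{Hat} H. Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J. Math.} 175 (2010), 125--150.

\bibitem{KLL} J. H. Kim, C. Lee, and J. Lee, Two approaches to Sidorenko's conjecture, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5057--5074.

\bibitem{KR} S. Kopparty and B. Rossman, The homomorphism domination exponent, \emph{European J. Combin.} 32 (2011), 1097--1114.

\bibitem{Lau} S. L. Lauritzen, \emph{Graphical Models}, Oxford University Press, 1996.

\bibitem{Lee} J. Lee, On some graph densities in locally dense graphs, arXiv:1707.02916.

\bibitem{LS} J. L. X. Li and B. Szegedy, On the logarithmic calculus and Sidorenko's conjecture, arXiv:1107.1153.

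\bibitem{OpenAI} OpenAI, A counterexample to Sidorenko's conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sid} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993), 201--204.

\bibitem{Sim} M. Simonovits, Extremal graph problems, degenerate extremal problems, and supersaturated graphs, in \emph{Progress in Graph Theory}, Academic Press, 1984, 419--437.

\bibitem{Sz} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\end{thebibliography}

\end{document}
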